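\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vd}{\,\mathrm{d}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\dist}{dist}

\title{Uniqueness for a degenerate diffusion process\\ with continuous coefficients and vanishing drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the martingale problem for a square-root diffusion in the orthant is well posed when the diffusion coefficients are merely continuous and the drift may vanish on the boundary, under a logarithmic condition on the drift whose constant is optimal. This gives uniqueness for finite super-Markov chains with continuous branching rates and arbitrary migration, the strong Feller property, and a criterion for a unique invariant probability measure.
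\end{abstract}

\section{Introduction}

On $\R^n_+=[0,\infty)^n$ consider the operator
\begin{equation}\label{eq:L}
\mathcal Lf(x)=\sum_{i,j=1}^n a^{ij}(x)\sqrt{x^ix^j}\,\partial_{ij}f(x)+\sum_{i=1}^n b^i(x)\,\partial_if(x).
\end{equation}
A probability measure on $C([0,\infty),\R^n_+)$ \emph{solves the martingale problem} for $\mathcal L$ from $x$ if $X_0=x$ and $f(X_t)-\int_0^t\mathcal Lf(X_s)\vd s$ is a martingale for all $f\in C_c^2(\R^n)$. Such measures are the laws of the weak solutions of
\[
\mathrm dX^i_t=b^i(X_t)\vd t+\sqrt{2X^i_t}\,\sum\nolimits_k\sigma^{ik}(X_t)\vd W^k_t,\qquad \sigma\sigma^{\top}=a .
\]
By the theorem of Stroock and Varadhan \cite{SV}, continuity and positivity of $a$ give uniqueness until the boundary is reached. We show that nothing more is needed from $a$ afterwards, even if the drift vanishes on part of the boundary.

For points of an orthant write $|x|=\sum_ix^i$ and $d(x,x')=\max_i|\sqrt{x^i}-\sqrt{x'^i}|$. For a nonempty $I\subset\{1,\dots,n\}$ let
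\[
\Sigma_I=\{x:\ x^i=b^i(x)=0\text{ for }i\in I,\ \ x^i>0\text{ for }i\notin I\}
\]
be the part of an open face on which the drift is tangent to that face.

\begin{thm}\label{thm:main}
Assume that
\begin{itemize}
\item[\bf(C)] $a$ and $b$ are continuous, $a(x)$ is symmetric and positive definite for each $x\in\R^n_+$, $b^i\ge0$ on $\{x^i=0\}$, and $\sum_ib^i(x)\le C(1+|x|)$;
\item[\bf(D)] for each nonempty $I$ and each $z\in\Sigma_I$,
\[
\limsup_{x\to z,\ x\notin\Sigma_I}\ \sum_{i\in I}\frac{|b^i(x)|}{a^{ii}(x)}\,\log\frac1{d(x,\Sigma_I)^2}<1 .
\]
\end{itemize}
Then the martingale problem for $\mathcal L$ has exactly one solution from each $x\in\R^n_+$.
\end{thm}

The sets $\Sigma_I$ need not have any regularity. Condition (\textbf D) holds whenever $b$ has a local modulus of continuity $o(1/\log(1/r))$, in particular for all H\"older or Dini continuous drifts. Its constant cannot be improved.

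\begin{prop}\label{prop:sharp}
For every $n\ge1$ and $c>1$ there are coefficients satisfying \emph{(\textbf C)} for which the origin is the only point of $\bigcup_I\Sigma_I$, the upper limit in \emph{(\textbf D)} equals $c$, and uniqueness fails.
\end{prop}

This is a radial version of the one-dimensional example of Athreya, Barlow, Bass and Perkins \cite{ABBP}. We do not decide the borderline case, in which the upper limit equals $1$.

We give two applications of Theorem \ref{thm:main}. The first concerns interactive super-Markov chains, the models for which (\ref{eq:L}) was studied in \cite{ABBP,BP}. Their drifts satisfy $|b^i|\le Cd(\cdot,\Sigma_I)$ locally for $i\in I$, so the theorem applies at once.

\begin{cor}\label{cor:smc}
Let $(q_{ij})$ be any $Q$-matrix on $\{1,\dots,n\}$, let $\gamma_i>0$ be continuous, and let $g_i$ be continuous and bounded above. Then weak existence and uniqueness hold in $\R^n_+$ for
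\[
\mathrm dX^i_t=\Big(\sum_jq_{ji}X^j_t+g_i(X_t)X^i_t\Big)\mathrm dt+\sqrt{2\gamma_i(X_t)X^i_t}\vd W^i_t .
\]
\end{cor}

The second application concerns the transition semigroup $(P_t)$. It covers, for instance, an irreducible chain with immigration at a single site.

\begin{thm}\label{thm:inv}
Under \emph{(\textbf C)} and \emph{(\textbf D)} the semigroup is strongly Feller. Suppose also that for each $x\in\partial\R^n_+$ there is an $i$ with $x^i=0<b^i(x)$. Then there is at most one invariant probability measure, and there is exactly one if $\sum_ib^i(x)\le C-\kappa|x|$ for some $\kappa>0$.
\end{thm}

The closest earlier results are the following. Athreya et al.\ \cite{ABBP} proved uniqueness for continuous diagonal $a$ when the drift is strictly positive on the boundary, a hypothesis that excludes nearest-neighbour migration. Bass and Perkins \cite{BP} allowed a nonnegative drift, but required $a$ and $b$ to be H\"older continuous and the off-diagonal entries of $a$ to be small. Related results for Kimura operators \cite{EM,Pop} also assume at least H\"older continuous diffusion coefficients and restrict the cross terms, and the treatment of continuous catalytic branching rates in \cite{BP2} assumes a strictly inward drift. Zhang and Du \cite{ZD} proved a Krylov--Safonov estimate for (\ref{eq:L}) with strictly inward drift. They pointed out that uniqueness for general continuous $a$ was open, and announced an approach through Schauder estimates. Theorem \ref{thm:main} removes the smoothness of $a$, the smallness of the correlations and the strict positivity of the drift simultaneously.

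Most of the work is caused by the vanishing of the drift. The $L^2$ method of \cite{ABBP} uses the measure $\prod_i(x^i)^{b^i/a^{ii}-1}\mathrm dx$, which ceases to be locally finite when some $b^i=0$; the process can then spend positive time on faces of any dimension. The Schauder method of \cite{BP} needs a modulus of continuity for $a$. Moreover, solutions of $xu''=-1$ have slopes of order $\log(1/x)$, so a drift of the size allowed by (\textbf D) is not a small perturbation.

We construct one candidate $u$ for the resolvent and prove It\^o's formula for $u$ along \emph{every} solution, one face at a time. At each scale, $u$ is approximated by a polynomial that is linear in the degenerate variables and quadratic in the tangential ones. The growth of the linear part is estimated with its exact leading constant, which is where the number $1$ in (\textbf D) appears. The quadratic part need not stay bounded. We control it in $L^p$ by applying the Calder\'on--Zygmund inequality for the Laplacian to a Whitney-type regularization of the trace of $u$. Krylov's estimate is then needed only for the tangential coordinates. Polynomial approximation by compactness is Caffarelli's idea \cite{Caf}. Our H\"older estimate combines reflection coupling \cite{LR} with the doubling of variables of \cite{IL}.

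Section 2 derives Theorem \ref{thm:main} from an approximation result, Theorem \ref{thm:key}. Section 3 contains auxiliary results, Section 4 treats the passage from one scale to a smaller one, and Section 5 proves Theorem \ref{thm:key}. Section 6 proves Theorem \ref{thm:inv} and Proposition \ref{prop:sharp}. Throughout, $\|\cdot\|_B$ is the supremum norm on $B$, $\avg$ denotes a mean with respect to Lebesgue measure, and $\sup\emptyset=0$.

\section{Proof of Theorem \ref{thm:main}}

We first describe the local setting. Let $m\ge0$, $k\ge1$, $z=(x,y)\in\R^m_+\times\R^k$, and
\[
L=\sum_{i,j=1}^{m+k}a^{ij}(z)s_is_j\partial_{ij}+\sum_{i=1}^{m+k}b^i(z)\partial_i,\qquad
s_i=\begin{cases}\sqrt{x^i},&i\le m,\\1,&i>m,\end{cases}
\]
with continuous coefficients. Write $b=(b',b'')\in\R^m\times\R^k$, call $\{x=0\}$ the \emph{edge}, and define the boxes
\[
B_r(y_0)=\{|x|<r^2,\ |y-y_0|<r\},\qquad B_r=B_r(0).
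\]
Fix $\bar b\in\R^m_+$ and a positive definite matrix $\bar a$ with unit diagonal whose last $k\times k$ block is the identity. Let $\bar L$ be the operator with coefficients $\bar a$ and $(\bar b,0)$. We call $L$ \emph{$\delta$-close} if $|a-\bar a|+|b-(\bar b,0)|\le\delta$ on $B_1$.

An \emph{$L$-process} in a box $B$ is a solution $Z=(X,Y)$ of the martingale problem for $L$ up to the exit time $\tau$ from $B$. For $v,g\in C(\bar B)$ we say that \emph{$v$ solves $-Lv=g$ in $B$} if from each point of $B$ there starts \emph{at least one} $L$-process for which $v(Z_{t\wedge\tau})+\int_0^{t\wedge\tau}g(Z_s)\vd s$ is a martingale. In that case $v-P$ solves $-L(v-P)=g+LP$ for every smooth $P$.

\begin{rem}\label{rem:chart}
(1) The rescaling $v\mapsto r^{-2}v(r^2x,y_0+ry)$ turns solutions in $B_r(y_0)$ into solutions in $B_1$. It preserves the values of $a$, $b'$ and $g$, and multiplies $b''$ by $r$. If $\bar a=a(0)$ and $\bar b=b'(0)$, the rescaled operator is therefore $\delta$-close once $r$ and $|y_0|$ are small.

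(2) To ensure $k\ge1$, we adjoin an independent Brownian coordinate and consider $\mathcal L+\partial_{n+1}^2$ on $\R^n_+\times\R$. Let $m$ of the first $n$ coordinates of a point $z_0$ vanish. Divide each of these by $a^{ii}(z_0)$, and make a suitable affine change of the other $k=n+1-m$ coordinates. In this \emph{chart} $z_0$ is the origin, the operator has the form $L$, and $\bar a=a(0)$ is normalized as above. The components of $b'$ are the functions $b^i/a^{ii}(z_0)$.
\end{rem}

Let $\mathcal P$ be the space of polynomials $p\cdot x+q(y)$ with $\deg q\le2$; the letter $q$ will always denote such a polynomial in $y$. For a solution $u$ of $-Lu=g$ put
\[
R_r(y)=\inf_{P\in\mathcal P}\Big(r^{-2}\|u-P\|_{B_r(y)}+\|g+LP\|_{B_r(y)}\Big).
\]

\begin{thm}\label{thm:key}
Let $\bar a=a(0)$ and $\bar b=b'(0)$, and let $u$ solve $-Lu=g$ in a box around the origin.

\emph{(a)} For each $\eta>0$ there are $\rho,C>0$ and $r_j\downarrow0$ such that $R_{r_j}(y)\le Cr_j^{-\eta}$ for $|y|\le\rho$.

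\emph{(b)} Let $\bar b=0$ and $c\in(0,1)$. There are $\rho>0$ and $r_j\downarrow0$ with the following property. If $F\subset\{|y|\le\rho\}$ is compact and, for all sufficiently small $r$,
\begin{equation}\label{eq:D}
\sum_{i\le m}|b^i|\le\frac{c}{\log r^{-2}}\quad\text{on }\bigcup_{y\in F}B_r(y),
\end{equation}
then the functions $\hat R_j(y')=\sup\{R_{r_j}(y):y\in F,\ |y-y'|<r_j\}$ tend to zero in $L^{k+1}(\R^k)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: a candidate for the resolvent.} Let
\[
\mathcal L_\eps=\big(1+\eps|a||x|+\eps|b|\big)^{-1}\Big(\mathcal L+\eps\sum\nolimits_i\partial_i\Big),\qquad 0<\eps\le1.
\]
Its covariance and drift are bounded and continuous. Extend them to $\R^n$ by composing with $x\mapsto x^+$. On $\{x^i\le0\}$ the $i$th coordinate has no noise and a positive drift, so solutions started in the orthant stay there. By Krylov's selection theorem \cite[Theorem 12.2.4]{SV} there is a strong Markov family $(\Prob^x_\eps)$ of solutions. Fix $\lambda>0$ and $f\in C_b(\R^n_+)$, and let $u_\eps(x)=\E^x_\eps\int_0^\infty e^{-\lambda t}f(X_t)\vd t$. Then $u_\eps(X_t)+\int_0^t(f-\lambda u_\eps)(X_s)\vd s$ is a martingale.

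We use the following case of \cite[Theorem 1.1]{ZD}. Let a strong Markov process have a generator of the form (\ref{eq:L}), with continuous coefficients, $a$ positive definite, and $b^i>0$ on $\{x^i=0\}$. If $v,g$ are bounded Borel functions and $v(X_t)+\int_0^tg(X_s)\vd s$ is a martingale from every starting point, then $v$ is continuous.

Thus $u_\eps$ is continuous. By Remark \ref{rem:chart} and Proposition \ref{prop:holder} below, the $u_\eps$ with small $\eps$ are equicontinuous near any given point. So $u_\eps\to u$ locally uniformly along a sequence $\eps\to0$. Since $e^{-Ct}(1+|X_t|)$ is a supermartingale, with $C$ independent of $\eps$, the laws $\Prob^x_\eps$ are tight. Their limit points solve the martingale problem for $\mathcal L$, which proves existence. Under the limit points along our sequence,
\[
M_t=u(X_t)+\int_0^tg(X_s)\vd s,\qquad g=f-\lambda u,
\]
is a martingale. Hence $u$ solves $-Lu=g$ in every chart.

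It remains to show that $M$ is a martingale under every solution. Indeed, every solution from $x$ then satisfies $\E\int_0^\infty e^{-\lambda t}f(X_t)\vd t=u(x)$. This determines the one-dimensional distributions from all starting points, and hence the law \cite[Section 6.2]{SV}.

\emph{Step 2: localization.} We work on $\R^n_+\times\R$. Call a relatively open set \emph{good} if $\E[M_T-M_0]=0$ for every solution and every bounded stopping time $T$ not exceeding the exit time from the set. Conditional laws of solutions are solutions, so also $\E[M_T-M_S]=0$ for bounded stopping times $S\le T$ such that the path lies in the set on $[S,T)$. A union of good sets is good: cover a compact subset by finitely many of them, and stop the path each time it has moved a small fixed distance. Let $O$ be the largest good set, and suppose that it is not the whole space.

Among the points outside $O$, consider those with the least number $m$ of vanishing orthant coordinates. Choose one of them, $z_0$, if possible such that $z_0^i=0<b^i(z_0)$ for some $i\le n$. In the chart at $z_0$, the complement of $O$ lies in the edge. For small $\rho$ put $F=\{|y|\le\rho:(0,y)\notin O\}$. We shall prove that $B_\rho$ is good, which is a contradiction.

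Take any solution $Z=(X,Y)$ started in $B_\rho$, a bounded stopping time $T$ not exceeding its exit time, and a small $r<\rho$. Put $T_0=0$ and
\[
S_l=\inf\{t\ge T_{l-1}:\ Z_t\in\{0\}\times F\ \text{ or }\ t\ge T\}.
\]
If $S_l<T$, let $T_l$ be the next exit time from $B_r(Y_{S_l})$; otherwise let $T_l=S_l$. By continuity of paths, $T_l$ is eventually equal to a stopping time $T'\ge T$. The path stays in $B_{2\rho}$ before $T'$, and in a single box of size $r$ on $[T,T')$. It\^o's formula for $|Y-Y_T|^2$ gives $\E(T'-T)\le Cr^2$, so $\E|M_{T'}-M_T|\to0$ as $r\to0$.

On $[T_{l-1},S_l)$ the path is in $O$, so $\E[M_{S_l}-M_{T_{l-1}}]=0$. On $\{S_l<T\}$ we have $\E[T_l-S_l\mid\mathcal F_{S_l}]\ge r^2/C$ by Lemma \ref{lem:mom}(c). Applying It\^o's formula to polynomials in $\mathcal P$ on $[S_l,T_l]$ and summing over $l$, we get
\begin{equation}\label{eq:err}
|\E[M_{T'}-M_0]|\le C\,\E\sum_{l:\,S_l<T}(T_l-S_l)\,R_r(Y_{S_l}).
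\end{equation}
It suffices to show that the right side tends to zero along a sequence $r\to0$.

\emph{Step 3: the case $\bar b\ne0$.} We may assume that $b^1\ge2\eta a^{11}$ near the origin, for some $\eta\in(0,1)$. There $L(x^1+r^2)^{1-\eta}\ge C^{-1}(x^1+r^2)^{-\eta}$, and therefore
\[
\E\sum_l(T_l-S_l)\le\E\int_0^{T'}\mathbf 1_{\{X^1_t\le r^2\}}\vd t\le Cr^{2\eta}.
\]
By Theorem \ref{thm:key}(a), the right side of (\ref{eq:err}) is at most $Cr^\eta$ for $r=r_j$.

\emph{Step 4: the case $\bar b=0$.} If $m\ge1$, the choice of $z_0$ shows that $\{0\}\times F$ corresponds to a subset of $\Sigma_I\times\R$, where $I$ indexes the vanishing coordinates of $z_0$. Thus $d(\cdot,\Sigma_I)\le Cr$ on $B_r(y)$ for $y\in F$, and (\textbf D) gives (\ref{eq:D}) for some $c<1$ and all small $\rho$. If $m=0$, then (\ref{eq:D}) is trivial. Before $T'$, the It\^o process $Y$ stays in a fixed ball and has bounded drift and bounded, uniformly positive definite covariance. By Krylov's estimate for such processes \cite[Theorem 2.2.4]{Kr}, the right side of (\ref{eq:err}) with $r=r_j$ is at most
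\[
C\,\E\int_0^{T'}\hat R_j(Y_t)\vd t\le C\|\hat R_j\|_{L^{k+1}} .
\]
This tends to zero by Theorem \ref{thm:key}(b).
\end{proof}

\section{Auxiliary results}

In Sections 3 and 4 constants may depend on $m,k,\bar a,\bar b$. The operator $L$ is $\delta$-close, with $\delta\le1$ so small that $a\ge\bar a/2$ and $L|y|^2\ge1$ on $B_1$. We extend $d$ by $d(z,z')=d(x,x')\vee\max_i|y^i-y'^i|$.

\subsection{Estimates for the process}

On an enlarged probability space, an $L$-process in $B_1$ satisfies
\[
\mathrm dZ^i_t=b^i_t\vd t+\sqrt2\,s_i(Z_t)(\sigma_t\vd W_t)^i,\qquad b_t=b(Z_t),\quad\sigma_t=a(Z_t)^{1/2}.
\]
After its exit time $\tau$ we continue it with the coefficients $(\bar b,0)$ and $\bar a^{1/2}$. Let $\bar Z$ solve the equation with these frozen coefficients, the same $W$ and the same initial point $z$. Each coordinate of $\bar Z$ solves an autonomous scalar equation, so $\bar Z$ is a pathwise unique strong solution \cite{YW}.

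\begin{lem}\label{lem:mom}
Let $t\le1$.

\emph{(a)} $\E\sup_{s\le t}d(Z_s,z)^\ell\le C_\ell\, t^{\ell/2}$ for all $\ell\ge1$.

\emph{(b)} $\E\, d(Z_t,\bar Z_t)\le o(1)\sqrt t$ as $\delta\to0$, uniformly in $z$, $t$ and the process.

\emph{(c)} $\E\tau\le1$, and $\E\tau\ge1/C$ if $z=0$. Hence every solution of $-Lv=g$ in $B_1$ satisfies
\begin{equation}\label{eq:g}
\|g\|_{B_1}\le C\big(\|v\|_{B_1}+\osc_{B_1}g\big).
\end{equation}
\end{lem}

\begin{proof}
In (a) and (b) we rescale to $t=1$, allowing any initial point. The coordinates of $Y$ present no difficulty, so let $X$ be a degenerate coordinate started at $x$. The Burkholder--Davis--Gundy and Gronwall inequalities give $\E\sup_{s\le1}|X_s-x|^\ell\le C_\ell(1+x)^{\ell/2}$. Since $|\sqrt X-\sqrt x|\le\min\{|X-x|^{1/2},|X-x|/\sqrt x\}$, (a) follows.

The difference $\Xi=X-\bar X$ has drift bounded by $\delta$, and $\mathrm d\langle\Xi\rangle\le C(|\Xi|+\delta^2X)\vd t$. For $x\ge1$ this gives $\E\,\Xi_1^2\le C(\sqrt x+\delta^2x)$. The identity $2\sqrt x(\sqrt X-\sqrt x)=X-x-(\sqrt X-\sqrt x)^2$ and (a) then yield
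\[
\E\big|\sqrt{X_1}-\sqrt{\bar X_1}\big|\le C(\delta+x^{-1/4}).
\]
For bounded $x$, take an even Yamada--Watanabe function with $|s|-\eta\le\phi(s)\le|s|$, $|\phi'|\le1$ and $0\le\phi''(s)\le\min\{\eta/|s|,C_\eta\}$. It\^o's formula gives $\E|\Xi_1|\le C\eta+\delta+C_\eta\delta^2(1+x)$. These two bounds prove (b).

The bounds on $\E\tau$ follow from $L|y|^2\ge1$ and from (a). Finally, (\ref{eq:g}) follows from $v(0)=\E v(Z_\tau)+\E\int_0^\tau g(Z_s)\vd s$.
\end{proof}

\begin{lem}\label{lem:couple}
Let $z,z'$ differ only in the $i$th coordinate. The frozen processes from $z$ and $z'$ can be coupled so that they agree after a time $T_c$ satisfying
\[
\Prob[T_c>t]\le C\big(d(z,z')/\sqrt t\big)^{2/3},\qquad\text{and}\qquad\Prob[T_c>t]\le C|x^i-x'^i|/t\quad\text{if }i\le m.
\]
\end{lem}

\begin{proof}
Let $V=\bar a^{1/2}W$. Write $V^i$ as a linear combination of the $V^j$, $j\ne i$, plus $\kappa\tilde W$, where $\kappa>0$ and $\tilde W$ is a Brownian motion independent of those $V^j$. For the second process, reverse the sign of $\mathrm d\tilde W$ until the $i$th coordinates meet. The other coordinates coincide at all times. By scaling we may take $t=1$, and we may assume $d:=d(z,z')\le1$ in the first bound. If $i>m$, the difference is a multiple of a Brownian motion, and the claim is clear.

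Let $i\le m$, drop the index, and suppose $x>x'$. Before $T_c$, the difference $\Xi=X-X'$ is a positive martingale with $\mathrm d\langle\Xi\rangle\ge2\kappa^2X\vd t\ge2\kappa^2\Xi\vd t$. Hence $1-\exp(-\Xi_s/(\kappa^2(1-s)+\eps))$ is a supermartingale on $[0,1]$. Letting $\eps\to0$ gives the second bound, and also the first if $x\le1$. If $x>1$ and $s\le1$, Lemma \ref{lem:mom}(a) shows that $X\ge x/4$ on $[0,s]$ outside an event of probability $Cs$. Writing $\Xi$ as a time-changed Brownian motion, we get
\[
\Prob[T_c>s]\le Cs+C(x-x')/\sqrt{xs}\le Cs+Cd/\sqrt s .
\]
Take $s=d^{2/3}$.
\end{proof}

\begin{prop}\label{prop:holder}
If $\delta$ is small enough, every solution of $-Lv=g$ in $B_1$ satisfies
\[
|v(z)-v(z')|\le C_\rho\big(\|v\|_{B_1}+\|g\|_{B_1}\big)\,d(z,z')^{1/4},\qquad z,z'\in B_\rho,\quad\rho<1 .
\]
\end{prop}

\begin{proof}
Let $Z,Z'$ be any $L$-processes from $z\neq z'$. Put $d=d(z,z')$, and suppose that $t=\Lambda^2d^2\le1$, where $\Lambda\ge1$. We measure distances between laws by the Wasserstein distance for the metric $d^{1/4}$. Change one coordinate at a time, and use Lemma \ref{lem:couple}, Lemma \ref{lem:mom}(a) and H\"older's inequality. This bounds the distance between the laws of $\bar Z_t$ and $\bar Z'_t$ by $Ct^{1/8}(\Lambda^{-2/3})^{3/4}=C\Lambda^{-1/4}d^{1/4}$. Fix $\Lambda$ large, and then $\delta$ small. By Lemma \ref{lem:mom}(b) and the triangle inequality, $Z_t$ and $Z'_t$ can be coupled so that
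\begin{equation}\label{eq:contr}
\E\,d(Z_t,Z'_t)^{1/4}\le\tfrac12d^{1/4}.
\end{equation}

Now let $\|v\|_{B_1}+\|g\|_{B_1}\le1$, and extend $v$ by zero outside $\bar B_1$. For $z_1\in B_\rho$ put $\psi(z)=A\sum_i(z^i-z_1^i)^2$. Suppose that
\[
v(z)-v(z')-Kd(z,z')^{1/4}-\psi(z)
\]
has a positive maximum $\mu$ on $\bar B_1\times\bar B_1$, attained at $(z,z')$. Then $z\ne z'$, $\psi(z)\le2$ and $Kd^{1/4}\le2$. For large $A$ and $K$, both points lie in $B_{(1+\rho)/2}$ and $t=\Lambda^2d^2\le1$. Take the processes from $z,z'$ provided by the definition of a solution. They leave $B_1$ before time $t$ with probability at most $C_\rho t$, and $\E\psi(Z_t)\le\psi(z)+CAt$. By (\ref{eq:contr}),
\[
\mu+Kd^{1/4}+\psi(z)\le\E[v(Z_t)-v(Z'_t)]+C_\rho t\le\mu+\tfrac12Kd^{1/4}+\psi(z)+C_\rho(1+A)\Lambda^2d^2 .
\]
This is impossible for large $K$. So the maximum is not positive, and taking $z=z_1$ proves the claim.
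\end{proof}

\begin{rem}\label{rem:compact}
Let $v_l$ solve $-L_lv_l=g_l$ in $B_1$, where $L_l$ is $\delta_l$-close, $\delta_l\to0$, and $\|v_l\|_{B_1}+\osc g_l$ is bounded. By (\ref{eq:g}) and Proposition \ref{prop:holder}, a subsequence converges locally uniformly in $B_1$ to a function $v$. The associated processes $Z^l$ from a point $z$ converge in law to $\bar Z$, by tightness and uniqueness for the frozen equation. For all but countably many $\rho<1$, the exit time $\tau_\rho$ from $B_\rho$ is almost surely continuous at the path of $\bar Z$. For such $\rho$, the expectations of $t\wedge\tau_\rho$ converge, and
\[
v(z)-\E v(\bar Z_{t\wedge\tau_\rho})=\lim_l\E\int_0^{t\wedge\tau_\rho}g_l(Z^l_s)\vd s .
\]
\end{rem}

\subsection{Harmonic functions of the frozen process}

Let $e_1,\dots,e_m$ be the standard basis of $\R^m$, and put $e_0=0$. If $\bar b=0$, each $\bar X^i$ is absorbed at zero. On the face $\{(se_i,y):s\ge0\}$ the frozen process then has the generator
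\[
\bar L_i=s\partial_s^2+2\sqrt s\,\alpha_i\cdot\nabla_y\partial_s+\Delta_y,\qquad\alpha_i=(\bar a^{ij})_{j>m}.
\]

\begin{lem}\label{lem:barrier}
Let $\rho<1$ and $G=\{0<s<\rho^2,\ |y|<\rho\}$. Suppose that $w\in C(\bar G)$, $|w|\le As^{1/8}$, and $-\bar L_iw\le\gamma$ in $G$ in the viscosity sense, where $\gamma$ is a constant with $|\gamma|\le A$. Then
\[
w(s,0)\le s\big(\gamma\log(1/s)+C_\rho A\big),\qquad0<s<\rho^2 .
\]
\end{lem}

\begin{proof}
With $\kappa=1/8$,
\[
\bar L_i(s^\kappa|y|^2)=s^\kappa\Big(-\kappa(1-\kappa)\frac{|y|^2}s+4\kappa\frac{\alpha_i\cdot y}{\sqrt s}+2k\Big)\le Cs^\kappa .
\]
So $\chi=s^\kappa|y|^2+C'(2s-s^{1+\kappa})$ satisfies $\bar L_i\chi<0$ for large $C'$, and $\chi\ge s^\kappa/C_\rho$ on $\partial G$. Since $\bar L_i(s\log(1/s))=-1$, the function $\gamma s\log(1/s)+C_\rho A\chi$ is a strict classical supersolution. For large $C_\rho$ it dominates $w$ on $\partial G$, and hence in $G$.
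\end{proof}

Call a continuous function $h$ \emph{harmonic} in a box if $h(\bar Z)$ is a local martingale before the exit time, from every starting point.

\begin{lem}\label{lem:harm}
Let $h$ be harmonic in $B_1$ with $|h|\le1$. Then for every $\eta>0$,
\[
\inf_{P\in\mathcal P}\|h-P\|_{B_r}\le C_\eta r^{2-\eta},\qquad 0<r<1 .
\]
If $\bar b=0$, the right side can be replaced by $Cr^{2+4\kappa}$ for some $\kappa=\kappa(\bar a)>0$.
\end{lem}

\begin{proof}
Harmonicity is preserved by linear combinations and by translations in $y$. Applying Proposition \ref{prop:holder} repeatedly to difference quotients, as in \cite[Section 5.3]{CC}, we find that all derivatives $\nabla_y^\ell h$ exist, are harmonic, and are bounded in terms of $\ell$ on each smaller box. If $z,z'\in\bar B_{1/2}$ differ only in $x^i$, Lemmas \ref{lem:couple} and \ref{lem:mom}(a) give $|h(z)-h(z')|\le C|x^i-x'^i|/t+C_\ell t^\ell$ for $t\le1$ and every $\ell$. Choosing $t=|x^i-x'^i|^\eta$, we obtain
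\begin{equation}\label{eq:almostlip}
|h(z)-h(z')|\le C_\eta|x^i-x'^i|^{1-\eta}.
\end{equation}
Together with Taylor's formula for $h(0,\cdot)$, this proves the first assertion.

Let $\bar b=0$. Then $h_0=h(0,\cdot)$ satisfies $\Delta h_0=0$. The function $h_i(s,y)=h(se_i,y)-h_0(y)$ satisfies $\bar L_ih_i=0$ for $s>0$, classically by elliptic regularity, and so do its $y$-derivatives. Proposition \ref{prop:holder} and Lemma \ref{lem:barrier}, translated in $y$, give $|\nabla^\ell_yh_i|\le C_\ell s$ for $|y|\le1/2$ and $s<1/16$. In the variable $\xi=2\sqrt s$,
\[
\bar L_i=\partial_\xi^2-\xi^{-1}\partial_\xi+2\alpha_i\cdot\nabla_y\partial_\xi+\Delta_y .
\]
The interior gradient estimate on balls of radius $\xi/2$ therefore gives $|\partial_s\nabla_y^\ell h_i|\le C_\ell$ near the origin, and the equation gives $|\partial_s^2h_i|\le Cs^{-1/2}$. Consequently $h_i(x^i,y)=p_ix^i+O(r^3)$ on $B_r$ for some constant $p_i$.

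It remains to estimate $w=h-h_0-\sum_ih_i(x^i,y)$, which is zero if $m\le1$. It is harmonic, because each pair $(\bar X^i,\bar Y)$ is autonomous. By (\ref{eq:almostlip}), $|w|\le Cx_*^{3/4}$ on $\bar B_{1/2}$, where $x_*$ is the second largest coordinate of $x$. Choose $\kappa\in(0,1/4]$ such that $(\frac12+\kappa)(1+|\bar a^{ij}|)<1$ for $i\ne j$. Put $\pi=x^ix^j$ and $\Gamma=1/x^i+1/x^j\ge2/\sqrt\pi$. For $\beta\in\{\kappa,\frac12+\kappa\}$ and $\pi>0$,
\begin{align*}
\bar L\pi^\beta&=\beta\pi^\beta\big((\beta-1)\Gamma+2\beta\bar a^{ij}/\sqrt\pi\big)\le-\pi^\beta\Gamma/C,\\
\bar L(\pi^\kappa|y|^2)&\le\pi^\kappa\big(-\Gamma|y|^2/C+C\sqrt\Gamma|y|+2k\big)\le C\pi^\kappa .
\end{align*}
For large $A$, each term of
\[
\chi=\sum_{i<j\le m}(x^ix^j)^\kappa\big(|y|^2+A\sqrt{x^ix^j}\big)
\]
is thus a supermartingale along $\bar Z$ until it vanishes, and it stays zero afterwards. Also $\chi\ge x_*^{3/4}/C$ at the points of $\bar B_{1/2}$ with $|x|=1/4$ or $|y|=1/2$. Optional stopping gives $|w|\le C\chi\le Cr^{2+4\kappa}$ on $B_r$ for $r\le1/2$.
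\end{proof}

\subsection{A real analysis lemma}

Let $\nu=k+1$, $0<\theta\le1/4$, $r_j=\theta^j$ and $j_0\ge1$. Let $F\subset\R^k$ be compact and $U\in C_c(\R^k)$. For $y\in F$ and $j\ge j_0$, let $q_{j,y}$ be polynomials of degree at most two, with $\nabla^2q_{j,y}$ bounded in $y$ for each $j$. Put
\begin{equation}\label{eq:N}
\begin{gathered}
H_j(y)=1+|\nabla^2q_{j,y}|,\qquad\beta_j(y)=r_j^{-2}\inf_q\avg_{|y'-y|<r_j}|U-q|,\\
N_j=\max_{j_0\le i\le j}H_i+\Big(\sum_{i=j_0}^j\beta_i^\nu\Big)^{1/\nu}.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:CZ}
There is $\delta_1=\delta_1(k,\theta)>0$ with the following property. Suppose that, for some constant $C_*$ and all $j\ge j_0$ and $y\in F$,
\begin{equation}\label{eq:CZ}
r_j^{-2}\sup_{|y'-y|<r_j}|U-q_{j,y}|+|\Delta q_{j,y}|\le C_*+\delta_1N_j(y).
\end{equation}
Then $N^*(y')=\sup\{N_j(y):j\ge j_0,\ y\in F,\ |y-y'|<r_j\}$ belongs to $L^\nu(\R^k)$.
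\end{lem}

\begin{proof}
Let $N^*_K$ be the supremum restricted to $j\le K$. It is lower semicontinuous and bounded, with bounded support. Below, $C$ depends only on $k$ and $\theta$, while $C'$ may depend on all the data except $K$. Put $\mathcal E=C_*\mathbf 1_{\{\dist(\cdot,F)<1\}}+\delta_1N^*_K$. The left side of (\ref{eq:CZ}) is at most $\mathcal E(y')$ whenever $j\le K$ and $|y-y'|<r_j$.

Take $\varphi\in C_c^\infty(\{|y|<1/2\})$ with integral one and vanishing moments of orders one and two. Let $\varphi_j=r_j^{-k}\varphi(\cdot/r_j)$ and $U_j=\varphi_j*U$. Choose smooth $\psi_j$ supported in $\{\dist(\cdot,F)<r_j/2\}$, equal to one on $\{\dist(\cdot,F)<r_j/4\}$, and with $|\nabla^\ell\psi_j|\le Cr_j^{-\ell}$ for $\ell\le2$. Define
\[
\tilde U=U_{j_0}+\sum_{j=j_0+1}^K\psi_j(U_j-U_{j-1})\in C^\infty_c(\R^k).
\]
Let $j(y')$ be the largest integer $j\le K$ with $\dist(y',F)<r_j/2$. If $j(y')\le j_0$, then $\tilde U=U_{j_0}$ near $y'$. If $j=j(y')>j_0$, then $\tilde U=(1-\psi_j)U_{j-1}+\psi_jU_j$ near $y'$. In the latter case let $y\in F$ be nearest to $y'$. Both mollifiers reproduce $q_{j-1,y}$, so $|\nabla^\ell(\tilde U-q_{j-1,y})(y')|\le Cr_j^{2-\ell}\mathcal E(y')$ for $\ell\le2$. Hence
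\begin{equation}\label{eq:whit}
|\Delta\tilde U|+r_{j(\cdot)}^{-2}|\tilde U-U|\le C\mathcal E\quad\text{on }\{j(\cdot)>j_0\}.
\end{equation}
The Calder\'on--Zygmund inequality now gives $\|\nabla^2\tilde U\|_{L^\nu}\le C\|\Delta\tilde U\|_{L^\nu}\le C\|\mathcal E\|_{L^\nu}+C'$.

For $j_0+2\le i\le K$ put $\mathcal E_i=(r_{j(\cdot)}/r_i)^2\mathbf 1_{\{j(\cdot)\ge i-1\}}\mathcal E$, so that $\sum_i\mathcal E_i^\nu\le C\mathcal E^\nu$. On the ball of radius $r_i$ about a point $y\in F$ we have $j(\cdot)\ge i-1$, and so $|U-\tilde U|\le Cr_i^2\mathcal E_i$ by (\ref{eq:whit}). Evaluate at $y$ the identity
\[
\nabla^2q_{i,y}=\varphi_i*\nabla^2\tilde U+\nabla^2\varphi_i*(U-\tilde U)+\nabla^2\varphi_i*(q_{i,y}-U).
\]
With $\mathcal M$ the Hardy--Littlewood maximal operator, we obtain, for $|y'-y|<r_i$,
\[
H_i(y)\le1+C\mathcal M\big(|\nabla^2\tilde U|+\mathcal E\big)(y').
\]
For the same $y'$, the triangle inequality gives
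\[
\beta_i(y)\le C\tilde\beta_i(y')+C\mathcal M\mathcal E_i(y'),\qquad\text{where }\ \tilde\beta_i(y')=r_i^{-2}\inf_q\avg_{|y''-y'|<2r_i}|\tilde U-q| .
\]
Dorronsoro's theorem \cite{Dor}, in its homogeneous form for smoothness two, states that
\[
\Big\|\Big(\sum\nolimits_i\tilde\beta_i^2\Big)^{1/2}\Big\|_{L^\nu}\le C\|\nabla^2\tilde U\|_{L^\nu}.
\]
The indices $j_0$ and $j_0+1$ contribute at most $C'$ to $\|N^*_K\|_{L^\nu}$. Since $\nu\ge2$, the maximal theorem yields
\[
\|N_K^*\|_{L^\nu}\le C'+C\|\mathcal E\|_{L^\nu}\le C'+C\delta_1\|N^*_K\|_{L^\nu}.
\]
Take $\delta_1=1/(2C)$ and let $K\to\infty$.
\end{proof}

\section{Approximation at a smaller scale}

Fix a finite subset of $\bar B_1$ that contains $(e_i,0)$ for $0\le i\le m$ and on which interpolation by $\mathcal P$ is uniquely solvable; it suffices to add suitable points of the edge. Let $\Pi_rv\in\mathcal P$ interpolate $v$ on the image of this set under $(x,y)\mapsto(r^2x,ry)$. Then $\|v-\Pi_rv\|_{B_r}\le C\inf_{P\in\mathcal P}\|v-P\|_{B_r}$.

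\begin{prop}\label{prop:step}
Let $\eta>0$, or let $\eta=0$ and $\bar b=0$. For every sufficiently small $\theta$ there are $\delta,C>0$ such that, if $L$ is $\delta$-close and $v$ solves $-Lv=g$ in $B_1$, then
\[
\theta^{-2}\|v-\Pi_\theta v\|_{B_\theta}\le\tfrac14\theta^{-\eta}\|v\|_{B_1}+C\osc_{B_1}g .
\]
\end{prop}

\begin{proof}
By homogeneity, it suffices to bound the left side by $\frac14\theta^{-\eta}$ when $\|v\|_{B_1}\le1$ and $\osc g\le\delta$. If no $\delta$ works, Remark \ref{rem:compact} gives counterexamples $v_l\to v$ whose right sides converge uniformly to a constant $\gamma$, with $|\gamma|\le C$. Then $v+\gamma|y|^2/(2k)$ is harmonic. By Lemma \ref{lem:harm}, $\theta^{-2}\|v-\Pi_\theta v\|_{B_\theta}$ is at most $C_\eta\theta^{-\eta/2}$ if $\eta>0$, and at most $C\theta^{4\kappa}$ if $\bar b=0$. These constants do not depend on $\theta$, so we have a contradiction for small $\theta$.
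\end{proof}

The next result is responsible for the optimal constant. For $p\in\R^m$ put $p_0=0$ and use the norm
\[
[p]=\max_{0\le i\le m}p_i-\min_{0\le i\le m}p_i .
\]
To leading order, the tangential part of the equation affects all the slopes equally, and it will cancel in this norm. Let $D_r(v)$ be the norm of the coefficient of $x$ in $\Pi_rv$; thus $D_r(v)=r^{-2}\osc_{0\le i\le m}v(r^2e_i,0)$.

\begin{prop}\label{prop:slope}
Let $\bar b=0$ and $A\ge1$. There is a constant $C_A$ such that for each $r\in(0,1/2)$ the following holds with some $\delta\in(0,1)$. Let $L$ be $\delta$-close, let $0<\omega\le\delta$ and $\sum_{i\le m}|b^i|\le\omega$ on $B_1$, and let $[p]=1$. Suppose that $v$ solves $-Lv=\omega^{-1}b'\cdot p+g$ in $B_1$, and that
\[
\|v\|_{B_1}\le A,\qquad\osc_{B_1}g\le\delta,\qquad\inf_q\avg_{|y|<1}|v(0,y)-q(y)|\le\delta .
\]
Then $D_r(p\cdot x+\omega v)\le1+\omega\,(\log r^{-2}+C_A)$.
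\end{prop}

\begin{proof}
Put $s=r^2$, and suppose that there are counterexamples $L_l,\omega_l,p^l,v_l,g_l$ with $\delta_l\to0$. Since $|\omega_l^{-1}b_l'\cdot p^l|\le1$, Remark \ref{rem:compact} applies. Along a subsequence, $v_l\to v$, $p^l\to p$, and $g_l$ tends uniformly to a constant $\gamma_0$. The trace $v(0,\cdot)$ is a polynomial $q$ of degree at most two, bounded by $A$ on the unit ball. Put $w=v-q$ and $\gamma=\gamma_0+\Delta q$. By (\ref{eq:g}) and Proposition \ref{prop:holder}, $|\gamma|\le CA$, and $|w|\le CA|x|^{1/8}$ on $B_{1/2}$.

We may assume that the maximum and the minimum defining $D_r(p^l\cdot x+\omega_lv_l)$ are attained at fixed indices $i$ and $i'$. Then
\begin{equation}\label{eq:Dr}
D_r(p^l\cdot x+\omega_lv_l)\le1+\omega_ls^{-1}\big(v_l(se_i,0)-v_l(se_{i'},0)\big).
\end{equation}
As $\omega_l\to0$, we have $p_i=\max_jp_j\ge0$, $p_{i'}=\min_jp_j\le0$ and $p_i-p_{i'}=1$.

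Let $z\in B_1$ satisfy $x^j=0$ for all $j\ne i$. Let $Z^l$ be the process from $z$ associated with $v_l$, take $T=t\wedge\tau_\rho$ as in Remark \ref{rem:compact}, and put $I_j=\E\int_0^Tb_l^j(Z^l_{t'})\vd t'$ for $1\le j\le m$. For $j\ne i$ we have $I_j=\E X^{l,j}_T\ge0$. Consequently
\[
\sum_{j=1}^mp_jI_j\le p_i\sum_{j=1}^mI_j\le p_i\,\omega_l\,\E T .
\]
Passing to the limit gives $v(z)\le\E v(\bar Z_T)+(p_i+\gamma_0)\E T$.

If $i\ge1$, letting $t\to0$ shows that $-\bar L_iw\le p_i+\gamma$ on the $i$th face in the viscosity sense. Lemma \ref{lem:barrier} yields
\begin{equation}\label{eq:up}
w(se_i,0)\le s\big((p_i+\gamma)\log(1/s)+CA\big).
\end{equation}
If $i=0$, then $\bar Z$ stays in the edge, and the same inequality for $v$ gives $p_0+\gamma\ge0$. Since $w(0,0)=0$, (\ref{eq:up}) holds in this case too. The same argument for $-v$ and $-p$ gives
\[
w(se_{i'},0)\ge s\big((p_{i'}+\gamma)\log(1/s)-CA\big).
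\]
Subtracting, we find $v(se_i,0)-v(se_{i'},0)\le s(\log(1/s)+2CA)$, with $C$ independent of $r$. In view of (\ref{eq:Dr}), this is a contradiction if $C_A=2CA+1$.
\end{proof}

\section{Proof of Theorem \ref{thm:key}}

In part (a) we use Proposition \ref{prop:step} with the given $\eta$ and with $\theta^{-\eta}\ge2$. In part (b) we use it with $\eta=0$. In both cases take $\theta\le1/4$ and $r_j=\theta^j$. Choose $\rho$ small and $j_0$ large, so that the proposition applies after rescaling $B_{r_j}(y)$ whenever $|y|\le\rho$ and $j\ge j_0$. We shall decrease $\rho$ and increase $j_0$ finitely many times. Constants $C,C_1$ do not depend on these choices, while $C_*$ may depend on them and on $u,g$. All estimates are uniform in $y$.

Let $P_j=p_j\cdot x+q_j$, with $p_j\in\R^m$, be the interpolant of $u$ in $B_{r_j}(y)$. Put
\[
\eps_j=r_j^{-2}\|u-P_j\|_{B_{r_j}(y)},\quad o_j=\osc_{B_{r_j}(y)}(g+LP_j),\quad D_j=[p_j],\quad H_j=1+|\nabla^2q_j| .
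\]
Proposition \ref{prop:step} and (\ref{eq:g}), applied to $u-P_j$, give
\begin{equation}\label{eq:rec}
\eps_{j+1}\le\tfrac14\theta^{-\eta}\eps_j+Co_j,\qquad R_{r_j}(y)\le\eps_j+\|g+LP_j\|_{B_{r_j}(y)}\le C(\eps_j+o_j).
\end{equation}
Since $P_{j+1}-P_j$ interpolates $u-P_j$,
\begin{equation}\label{eq:inc}
[p_{j+1}-p_j]+|\nabla^2(q_{j+1}-q_j)|+r_j^{-1}|\nabla(q_{j+1}-q_j)(y)|\le C\eps_j .
\end{equation}

\subsection{When the drift is arbitrary}

Put $Q_j=D_j+H_j+|\nabla q_j(y)|$. By the continuity of $a$, $b$ and $g$, we have $o_j/Q_j\to0$ uniformly in $y$. By (\ref{eq:inc}), $Q_{j+1}\le Q_j+C_0\eps_j$ for a constant $C_0$. If $j_0$ is large, (\ref{eq:rec}) therefore gives
\begin{equation}\label{eq:crude}
\eps_{j+1}+Q_{j+1}/C_0\le\max\{\tfrac14\theta^{-\eta}+1,\,2\}\,(\eps_j+Q_j/C_0).
\end{equation}
In part (a) the factor is at most $\theta^{-\eta}$. Hence $\eps_j+o_j\le C_*r_j^{-\eta}$, and (a) follows from (\ref{eq:rec}).

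\subsection{When the drift vanishes}

Now let $\eta=0$ and $y\in F$. By (\ref{eq:crude}), $\eps_j\le C_*2^j$, so (\ref{eq:inc}) shows that $|\nabla q_j(y)|\le C_*$. Hence there are positive numbers $\mu_j\to0$, independent of $y$, such that
\[
\osc_{B_{r_j}(y)}(g+Lq_j)\le\mu_jH_j .
\]
Put $\omega_j=c/\log r_j^{-2}=c/(2j\log(1/\theta))$. By (\ref{eq:D}), $|b'\cdot p_j|\le\omega_jD_j$ on $B_{r_j}(y)$, so $o_j\le2\omega_jD_j+\mu_jH_j$. Thus
\begin{equation}\label{eq:rec2}
\eps_{j+1}\le\tfrac14\eps_j+C_1(\omega_jD_j+\mu_jH_j),\qquad|D_{j+1}-D_j|\le C_1\eps_j .
\end{equation}
Let $U\in C_c(\R^k)$ agree with $u(0,\cdot)$ on $\{|y'|\le\rho+r_{j_0}\}$, and define $\beta_j$ and $N_j$ by (\ref{eq:N}), with $q_{j,y}=q_j$.

\emph{Step 1: the remainders.} Put $A=6C_1$, $\zeta_{j_0}=\eps_{j_0}$ and $\zeta_{j+1}=\frac13\zeta_j+C_1\mu_jH_j$. Take $j_0$ so large that $AC_1\omega_{j_0}\le1/12$. Since $\omega_{j+1}\ge\omega_j/2$, we have $A\omega_{j+1}D_{j+1}\ge\frac A2\omega_jD_j-\frac1{12}\eps_j$. By (\ref{eq:rec2}),
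\[
\eps_{j+1}-A\omega_{j+1}D_{j+1}\le\tfrac13(\eps_j-A\omega_jD_j)+C_1\mu_jH_j .
\]
It follows by induction that
\begin{equation}\label{eq:epsD}
\eps_j\le A\omega_jD_j+\zeta_j .
\end{equation}

\emph{Step 2: the slopes.} Fix $c'\in(c,1)$. With $C_{A+1}$ from Proposition \ref{prop:slope}, choose an integer $J$ so large that
\[
c_J:=c\Big(J+\frac{C_{A+1}}{2\log(1/\theta)}\Big)<c'J .
\]
Let $\delta$ be given by that proposition for $A+1$ and $r=\theta^J$. Adjust $\rho$ and $j_0$ so that the rescaled operators are $\delta$-close and $\omega_{j_0}\le\delta$. We claim that
\begin{equation}\label{eq:block}
D_{j+J}\le(1+c_J/j)D_j+C\xi_j,\qquad\text{where }\ \xi_j=\beta_j+\zeta_j+\mu_jH_j>0 .
\end{equation}
If $\xi_j>\delta\omega_jD_j$, then $\eps_j\le C\xi_j$ by (\ref{eq:epsD}), and the claim follows from $D_{j+J}\le D_j+2\theta^{-2J}\eps_j$. Otherwise, let $v$ be the rescaling of $(u-P_j)/(\omega_jD_j)$ to $B_1$. By (\ref{eq:epsD}), $\|v\|_{B_1}\le A+1$. The other hypotheses of Proposition \ref{prop:slope} hold with $p=p_j/D_j$ and $\omega=\omega_j$, because $\mu_jH_j$ and $\beta_j$ are at most $\delta\omega_jD_j$. The function $p\cdot x+\omega v$ is the rescaling of $(u-q_j)/D_j$, so the proposition gives $D_{j+J}/D_j\le1+c_J/j$. This proves (\ref{eq:block}).

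For large $j_0$ we have $1+c_J/j\le((j+J)/j)^{c'}$ whenever $j\ge j_0$. Iterating (\ref{eq:block}) along each residue class modulo $J$, we obtain
\begin{equation}\label{eq:Dsum}
\omega_jD_j\le C_*j^{c'-1}\Big(1+\sum_{j_0\le i<j}i^{-c'}\xi_i\Big).
\end{equation}
Below, $o(1)$ denotes sequences that tend to zero and do not depend on $y$. By the definition of $\zeta_i$, we have $\zeta_i+\mu_iH_i\le o(1)N_i$ as $i\to\infty$. With $\nu'=\nu/(\nu-1)>1$, H\"older's inequality gives
\[
\sum_{j_0\le i<j}i^{-c'}\beta_i\le\Big(\sum_{1\le i<j}i^{-c'\nu'}\Big)^{1/\nu'}N_j=o(1)\,j^{1-c'}N_j .
\]
Since $c'<1$ and $N_j\ge1$ is nondecreasing in $j$, (\ref{eq:Dsum}) implies $\omega_jD_j\le o(1)N_j$. Together with (\ref{eq:epsD}), this gives
\begin{equation}\label{eq:small}
\eps_j+o_j+\omega_jD_j\le o(1)N_j\qquad(j\to\infty).
\end{equation}

\emph{Step 3: the Hessians.} Evaluate $g+LP_j$ at $(0,y)$. The last block of $\bar a$ is the identity, and $g$ and $b''\cdot\nabla q_j$ are bounded there. So (\ref{eq:rec}) and (\ref{eq:small}) give
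\[
\eps_j+|\Delta q_j|\le C_*+\big(C|a(0,y)-\bar a|+o(1)\big)N_j .
\]
Take $\rho$ so small that $C|a(0,y)-\bar a|\le\delta_1/2$ for $|y|\le\rho$. Then (\ref{eq:CZ}) holds for all large $j$. After enlarging $C_*$ it holds for all $j\ge j_0$, because each $N_j$ is bounded on $F$. By Lemma \ref{lem:CZ}, $N^*\in L^{k+1}$. Finally, (\ref{eq:rec}) and (\ref{eq:small}) give $\hat R_j\le o(1)N^*$, which proves (b). \qed

\section{Proofs of Theorem \ref{thm:inv} and Proposition \ref{prop:sharp}}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
By tightness and uniqueness, the solution depends continuously on its starting point, and the solutions form a strong Markov family. For $f\in C_b(\R^n_+)$ with $|f|\le1$ and $t_0>0$, the function $v(s,\cdot)=P_{t_0-s}f$ is therefore jointly continuous for $|s|\le t_0/2$, and $v(s+t,X_t)$ is a martingale. In a rescaled chart, repeat the proof of Proposition \ref{prop:holder} with the function
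\[
v(s,z)-v(s,z')-Kd(z,z')^{1/4}-\psi(z)-As^2 .
\]
For large $A$, a positive maximum has $|s|<t_0/4$, and the new term changes by at most $CAt$ in time $t$. The argument is otherwise unchanged. So $P_{t_0}f$ has a local modulus of continuity independent of $f$. Hence $x\mapsto P_{t_0}(x,\cdot)$ is continuous in total variation, and the semigroup is strongly Feller.

Assume the additional boundary condition, and let $S$ be the support of an invariant probability measure. By the Feller property, paths started in $S$ stay in $S$. Choose $x\in S$ with the largest number of positive coordinates. If $x\in\partial\R^n_+$, take $i$ with $x^i=0<b^i(x)$. Starting from $x$, the coordinate $X^i$ cannot vanish on an initial time interval, while the positive coordinates stay positive for a short time. This contradicts the choice of $x$. Thus $S$ meets the interior, and the support theorem for nondegenerate diffusions gives $S=\R^n_+$. Distinct ergodic measures of a strongly Feller semigroup have disjoint supports, so uniqueness follows. Under the last assumption $\sup_t\E^x|X_t|<\infty$, and the Krylov--Bogoliubov theorem gives existence (see \cite{DZ} for these general facts).
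\end{proof}

Some confinement is needed for existence. The bounds in \cite[Theorem 1.3]{ZD}, for example, allow $a$ to be the identity and $b^i\equiv1$, and then there is no invariant probability measure.

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Put $\omega(0)=0$ and $\omega(s)=c/\max\{1,\log(1/s)\}$ for $s>0$. Let $a$ be the identity and $b^i(x)=\omega(|x|)/n$. The assertions about (\textbf C) and (\textbf D) are clear, and the zero path is a solution from the origin.

Let $\Prob_\eps$ be a solution from the origin for the drift $b^i_\eps(x)=\omega(|x|+\eps)/n$, and let $\phi(s)=(s+\eps)\log(1/(s+\eps))$. There is $s_0>0$ such that, for $s=|x|\le s_0$ and $\eps\le s_0$, the generator applied to $\phi(|x|)$ equals
\[
s\phi''(s)+\omega(s+\eps)\phi'(s)=c-\frac s{s+\eps}-\omega(s+\eps)\ge\frac{c-1}2 .
\]
So the expected time for $|X|$ to reach $s_0$ is bounded uniformly in $\eps$. For some $t_0$ independent of $\eps$, the closed event $\{\sup_{t\le t_0}|X_t|\ge s_0\}$ thus has $\Prob_\eps$-probability at least $1/2$. Any weak limit point as $\eps\to0$ is a second solution from the origin.
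\end{proof}

\end{document}
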